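# Steady states of Fisher's infinitesimal model: a short proof by contraction and convex order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hillairet and Mirrahimi proved three main theorems on the infinitesimal model with small segregational variance: concentration of steady states, local existence and uniqueness, and exponential stability. We give a short self-contained proof of all three. Existence, uniqueness and stability come from one contraction estimate, valid on a ball whose radius does not depend on the variance. Concentration comes from a comparison with a Gaussian in the convex order. The proof also removes their tail hypothesis, and the symmetry hypothesis in their positivity statement.

## 1. Results

We study

$$\partial_t q=T_\varepsilon q-q-\Big(m-\int mq\Big)q,\qquad \int q=1,\tag{1}$$

on $\mathbb R$, where $m$ is the mortality rate and

$$T_\varepsilon q(x)=\frac1{\varepsilon\sqrt\pi}\iint \exp\Big(-\frac1{\varepsilon^2}\Big(x-\frac{y_1+y_2}2\Big)^2\Big)q(y_1)q(y_2)\,dy_1dy_2 .$$

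A *steady state* is a time-independent solution in $L^1((1+|m|)dx)$. Steady states and initial data have mass one. They may change sign unless we say otherwise.

Let $G_\varepsilon$ be the centred Gaussian density of variance $\varepsilon^2$. Put $G=G_1$, $T=T_1$ and $\sigma_j=\int x^jG$. Let $X_\varepsilon$ be the Hilbert space with norm $\|f\|_\varepsilon^2=\int f^2/G_\varepsilon$. For $q$ with mean $z=\int xq$, the estimates of interest are

$$|z|\le C\varepsilon^2,\qquad \big\|q-G_\varepsilon(1+zx/\varepsilon^2)\big\|_\varepsilon\le C\varepsilon^2,\tag{2}$$

$$\Big|\int (x-z)^jq-\sigma_j\varepsilon^j\Big|\le C_j\varepsilon^{j+2}\qquad(j\ge2).\tag{3}$$

### Previous work

Calvez, Garnier and Patout [2] used a Hopf–Cole transform to construct positive, locally unique, nearly Gaussian steady states at nondegenerate extrema of $m$. They assume decay of $m^{(j)}/(1+m)$ for $j=1,2,3$. The evolution problem at small variance was studied in [7] and [4]. Exponential convergence is known for related models, with compactly supported fecundity selection [8] or with discrete time and strongly convex selection [3].

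The results we reprove are due to Hillairet and Mirrahimi [1]; I know of no other proof of them. They use two sets of hypotheses.

- **(H1–H2)** $m(0)=m'(0)=0$, $m''(0)=\pm1$, $\min m>-1$, and $m'''$ grows at most polynomially.
- **(H3–H4)** $m(0)=0$, $m''(0)=1$, $m''$ is bounded, and $m\ge cx^2$ with $c>0$. Every local extremum other than $0$ has value greater than $1$. In the interior of the component of $\{m\le1\}$ containing $0$, the derivative $m'$ vanishes only at $0$.

Their theorems are as follows.

- **Theorem 1.1.** Under (H3–H4), a nonnegative steady state with $\int mq<1-\delta$ has finite moments and, for small $\varepsilon$, satisfies (3) and $|z|\le C\varepsilon^2$. It satisfies all of (2) if also $\int e^{\delta'x^2/\varepsilon^2}q$ is bounded independently of $\varepsilon$ for some $\delta'>0$. This is their hypothesis (H6).
- **Theorem 1.2.** Under (H1–H2), for large $C$ and $\varepsilon\le\varepsilon_0(C)$, exactly one steady state satisfies (2). It is positive if $m''(0)=1$ or if $m$ is even.
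- **Theorem 1.3.** Assume (H1–H2) and $\varepsilon\le\varepsilon_0(C)$. If $m''(0)=1$, data satisfying (2) give unique global solutions, which converge to this steady state in $X_\varepsilon$ at an exponential rate of order $\varepsilon^2$. If $m''(0)=-1$ and both $m$ and the data are even, the same holds at a rate of order $1$.

In Theorem 1.1 we read $m(x)=x^2/2+O(|x|^3)$ as part of the hypotheses. The proof in [1] uses a third-order Taylor expansion, and (2) can fail without such regularity; see the final remark.

### What is proved here

Our standing assumption is:

**(M)** $m$ is continuous and grows at most polynomially, $\mu:=1+\inf m>0$, and $m(x)=sx^2/2+O(|x|^3)$ as $x\to0$, where $s=\pm1$.

**Theorem A.** *Assume (M). There are $r,\kappa,C,C_j,\varepsilon_0>0$, independent of $\varepsilon$, such that the following holds for $\varepsilon\le\varepsilon_0$, with*

$$\mathcal N_\varepsilon=\Big\{q:\ \int q=1,\ \|q-G_\varepsilon\|_\varepsilon\le r\Big\}.$$

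*(a) The set $\mathcal N_\varepsilon$ contains exactly one steady state $\bar q$. It is positive and satisfies (2) and (3).*

*(b) If $s=1$, every $q_0\in\mathcal N_\varepsilon$ gives a unique solution $q\in C([0,\infty);X_\varepsilon)$ of (1), and*

$$\|q(t)-\bar q\|_\varepsilon\le Ce^{-\varepsilon^2t/2}\|q_0-\bar q\|_\varepsilon .$$

*(c) If $m$ and $q_0\in\mathcal N_\varepsilon$ are even, then (b) holds for either sign of $s$, with $e^{-\kappa t}$ in place of $Ce^{-\varepsilon^2t/2}$.*

**Theorem B.** *Assume (M), that $m$ is twice differentiable with $m''$ bounded, and that $m\ge cx^2$ with $c>0$. Let $\ell>0$ be such that $0$ is the only critical point of $m$ in $\{m\le\ell\}$. Let $q\ge0$ be a steady state with mean $z$ and $\int mq\le\ell$.*

*(a) For any $\varepsilon>0$ and every convex $\varphi:\mathbb R\to\mathbb R$, we have $\int\varphi(x-z)\,q\le\int\varphi\, G_\varepsilon$.*

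*(b) If $\varepsilon\le\varepsilon_1(m,\ell)$, then $q=\bar q$.*

**These contain the three theorems of [1].** Hypotheses (H1–H2) imply (M). Estimate (2) implies $\|q-G_\varepsilon\|_\varepsilon\le C(\varepsilon+\varepsilon^2)$, which is at most $r$ for $\varepsilon\le\varepsilon_0(C)$. So Theorem A gives Theorems 1.2 and 1.3.

Under (H3–H4), each component of the bounded open set $\{m<1\}$ contains a local minimum, which must be $0$. So this set is an interval, and $0$ is its only critical point. Theorem B with $\ell=1-\delta$, together with Theorem A(a), gives Theorem 1.1.

The statements improve on [1] in three ways.

1. The neighbourhood of uniqueness and stability has a radius independent of $\varepsilon$.
2. Positivity at a maximum needs no symmetry. This was expected in [1], and known under the stronger hypotheses of [2].
3. Hypothesis (H6) is unnecessary. Moreover, every nonnegative steady state has $\int mq\le1$, because $(1+m-\int mq)q=T_\varepsilon q>0$. So when Theorem B applies with $\ell=1$, $\bar q$ is the only nonnegative steady state in $L^1((1+m)dx)$. This uniqueness question was left open in [1].

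**What is simpler.** The proof in [1] expands in Hermite polynomials, separates low and high modes, and uses two Galerkin approximations. It treats existence, orbital stability and asymptotic stability separately. It obtains concentration by inductions on moments and Hermite coefficients and by a bootstrap on tails. We use none of these steps and no result of [1]. Our tools are Cauchy–Schwarz, Banach's fixed point theorem, and the elementary convergence theorems for integrals and probability measures.

**Borrowed ideas.** The space $X_\varepsilon$, the separation of the mean from the other modes, and the elementary bounds (6) come from [1]. So does the use of the two sign changes of $m-\int mq$, which there bounds the variance. The chord argument in Section 5 is the classical cut criterion of Karlin and Novikoff [6]. Reversing one direction of a flow to turn a saddle into a sink is familiar from saddle-point computations [5].

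## 2. The basic estimate

Let $d\gamma=G\,dx$ and $H=L^2(\gamma)$, with norm $\|\cdot\|$. Write $\langle f,g\rangle=\int fg\,d\gamma$. The substitution

$$h(x)=\varepsilon q(\varepsilon x)/G(x)$$

is an isometry from $X_\varepsilon$ to $H$ that sends $G_\varepsilon$ to $1$. The mass of $q$ is $\langle h,1\rangle$ and its mean is $\varepsilon\langle h,x\rangle$.

Let $Y_1,Y_2,Z$ be independent standard Gaussians. Then $X=(Y_1+Y_2)/2+Z/\sqrt2$ is also a standard Gaussian. Define

$$B(f,g)(x)=\mathbb E[f(Y_1)g(Y_2)\mid X=x],\qquad V(x)=m(\varepsilon x),\qquad D=1+V\ge\mu .$$

Since $T(hG)=B(h,h)G$, equation (1) becomes

$$\partial_th=F(h):=B(h,h)-Dh+\langle V,h\rangle h.\tag{4}$$

The map $B$ is symmetric and bilinear, and $B(f,g)\ge0$ when $f,g\ge0$. From its definition, $B(1,1)=1$, $B(1,x)=x/2$, and

$$\|B(f,g)\|\le\|f\|\|g\|,\qquad \langle B(h,h),1\rangle=\langle h,1\rangle^2,\qquad \langle B(h,h),x\rangle=\langle h,1\rangle\langle h,x\rangle .\tag{5}$$

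By (M), $|V-s\varepsilon^2x^2/2|\le C\varepsilon^3(1+|x|)^p$ for some $p$ and all $\varepsilon\le1$. Hence there is $A\ge1$, depending only on $m$, such that

$$\|V\|,\ \|xV\|\le A\varepsilon^2,\qquad|\langle V,x\rangle|\le A\varepsilon^3,\qquad|\langle V,1-x^2\rangle+s\varepsilon^2|\le A\varepsilon^3 .\tag{6}$$

The function $F(h)$ need not lie in $H$. Its pairings with $1$ and $x$ are finite, since $D,xD\in H$. We allow $\langle Dv,v\rangle=+\infty$. In Sections 2–4, $\varepsilon$ is small in terms of $m$ only.

The pair $(X,Y_2)$ is Gaussian with correlation $1/2$. Its density with respect to $\gamma\otimes\gamma$ is Mehler's kernel $k(x,y)=\frac2{\sqrt3}e^{(4xy-x^2-y^2)/6}$. Thus

$$\langle B(1,f),g\rangle=\iint k(x,y)g(x)f(y)\,d\gamma\, d\gamma,\qquad \iint k^2\,d\gamma\, d\gamma=\frac43,\tag{7}$$

the second identity being a Gaussian integral.

**Lemma 1.** *If $v\in H$ is orthogonal to $1$ and $x$, then $\langle 2B(1,v)-Dv,v\rangle\le-\frac\mu3\|v\|^2$.*

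*Proof.* The functions $1$ and $xy$ are orthonormal in $L^2(\gamma\otimes\gamma)$, and $k$ has coefficients $1$ and $1/2$ on them. So $k_0=k-1-xy/2$ has squared norm $\frac43-1-\frac14=\frac1{12}$. By orthogonality and Cauchy–Schwarz,

$$\langle B(1,v),v\rangle=\iint k_0(x,y)v(x)v(y)\,d\gamma\, d\gamma\le\Big(\iint\frac{k_0(x,y)^2}{D(x)D(y)}\,d\gamma\, d\gamma\Big)^{1/2}\langle Dv,v\rangle .$$

We have $D\ge\mu$, and $D\to1$ pointwise as $\varepsilon\to0$. By dominated convergence the last double integral tends to $1/12$, so it is at most $1/9$ for small $\varepsilon$. Then $\langle 2B(1,v)-Dv,v\rangle\le-\frac13\langle Dv,v\rangle\le-\frac\mu3\|v\|^2$. ∎

**Lemma 2.** *Let $\varepsilon\le\rho\le1$, and let $h,g$ have mass one with $\|h-1\|,\|g-1\|\le\rho$. Write $w=h-g=ax+v$ with $v\perp1,x$, and put $\Delta=F(h)-F(g)$. Then*

$$|\langle\Delta,x\rangle+s\varepsilon^2a|\le A\varepsilon^2\big(\|v\|+3\rho\|w\|\big),\tag{8}$$

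$$\langle\Delta,v\rangle\le-\tfrac\mu3\|v\|^2+7A\rho\|w\|\|v\|.\tag{9}$$

*Proof.* By (5), $\langle F(h),x\rangle=\langle V,h\rangle\langle h,x\rangle-\langle xV,h\rangle$. Subtracting the same identity for $g$ gives

$$\langle\Delta,x\rangle=a\langle V,1-x^2\rangle-\langle xV,v\rangle+a\langle V,h-1\rangle+\langle V,w\rangle\langle g-1,x\rangle .$$

Now (8) follows from (6).

Since $B(h,h)-B(g,g)=B(h+g,w)$ and $2B(1,x)=x$, we have $\Delta=2B(1,v)-Dv+R$, where

$$R=B(h+g-2,w)-axV+\langle V,h\rangle w+\langle V,w\rangle g .$$

By (5) and (6), $\|R\|\le(2\rho+5A\varepsilon^2)\|w\|\le7A\rho\|w\|$. Lemma 1 gives (9). ∎

Set $L=4A$ and $\kappa=\mu/6$. For $w=ax+v$ with $v\perp1,x$, define the norm

$$[w]=\max\big(|a|,\,L\|v\|\big),\qquad\text{so that}\qquad \tfrac12\|w\|\le[w]\le L\|w\| .$$

Fix $\rho_0>0$, independent of $\varepsilon$, with $6A\rho_0\le\frac14$ and $14AL\rho_0\le\kappa$. Insert $\rho=\rho_0$ and $\|w\|\le2[w]$ in Lemma 2. For $\|h-1\|,\|g-1\|\le\rho_0$ we obtain

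$$\begin{aligned} s\,a\,\langle\Delta,x\rangle&\le-\tfrac12\varepsilon^2a^2&&\text{if }[w]=|a|,\\ \langle\Delta,v\rangle&\le-\kappa\|v\|^2&&\text{if }[w]=L\|v\|.\end{aligned}\tag{10}$$

Up to the sign $s$, this says that whichever component realises the norm is decreasing.

## 3. One contraction gives existence, uniqueness and stability

To absorb the sign, we use the equation

$$\partial_th=\tilde F(h):=F(h)+(s-1)\langle F(h),x\rangle\,x.\tag{11}$$

For $s=1$ this is (4). In both cases $\langle\tilde F(h),x\rangle=s\langle F(h),x\rangle$, so $F$ and $\tilde F$ have the same zeros.

**Local solutions.** Both (4) and (11) have the form $\partial_th=-Dh+Q(h)$, where $Q:H\to H$ is Lipschitz on bounded sets. Since $D$ is locally bounded, a continuous $H$-valued function is a distributional solution exactly when

$$h(t)=e^{-tD}h(0)+\int_0^te^{-(t-\tau)D}Q(h(\tau))\,d\tau .$$

Since $0<e^{-tD}\le1$, Picard iteration gives a unique maximal solution, which is global if it stays bounded. The mass $\theta=\langle h,1\rangle$ satisfies $\theta'=(\theta-1)(\theta+\langle V,h\rangle)$, so it stays equal to $1$.

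Let $h$ solve (11), and let $g$ be either another solution or the constant $1$. Then $w=h-g=ax+v$ satisfies $\partial_tw=-Dw+f$, with $f$ continuous in $H$. Multiply by $w$, integrate over a bounded interval of $x$, and let the interval increase to $\mathbb R$. Monotone convergence gives

$$\|w(t)\|^2+2\int_0^t\langle Dw,w\rangle=\|w(0)\|^2+2\int_0^t\langle f,w\rangle .$$

Also $a=\langle w,x\rangle$ is $C^1$, since $xD\in H$. So $a^2$ and $\|v\|^2=\|w\|^2-a^2$ are locally absolutely continuous, and almost everywhere

$$\tfrac12(a^2)'=a\langle\partial_tw,x\rangle,\qquad\tfrac12(\|v\|^2)'=\langle\partial_tw,v\rangle .\tag{12}$$

Put $n(t)=[w(t)]$. Then $n^2=\max(a^2,L^2\|v\|^2)$ is locally absolutely continuous. At almost every time, its derivative equals that of a term attaining the maximum.

**Invariant balls.** Let

$$U_\eta=\{h\in H:\ \langle h,1\rangle=1,\ [h-1]\le\eta\},\qquad\eta_0=\rho_0/4 .$$

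Estimate (10) holds on $U_{2\eta_0}$. Take $g=1$, so that $F(h)=\Delta+F(1)$ with $F(1)=\langle V,1\rangle-V$. By (6), (10) and (12), while $n\le2\eta_0$,

$$\tfrac12(n^2)'\le\max\big(-\tfrac12\varepsilon^2n^2+A\varepsilon^3n,\ \ -\kappa n^2+LA\varepsilon^2n\big).$$

For $\varepsilon\le2\kappa/L$, the right side is nonpositive when $n\ge2A\varepsilon$. Hence, for $2A\varepsilon\le\eta\le\eta_0$, solutions of (11) starting in $U_\eta$ stay there and are global.

**Contraction.** Now let $h,g$ be two solutions in $U_{\eta_0}$. For $\varepsilon^2\le2\kappa$, (10) and (12) give $(n^2)'\le-\varepsilon^2n^2$. Therefore

$$[h(t)-g(t)]\le e^{-\varepsilon^2t/2}\,[h(0)-g(0)].\tag{13}$$

Let $\Phi_t$ be the flow of (11). By Banach's theorem, $\Phi_1$ has a unique fixed point $\bar h$ in $U_{\eta_0}$, and it lies in the closed invariant subset $U_{2A\varepsilon}$. Each $\Phi_t\bar h$ is also fixed by $\Phi_1$, so it equals $\bar h$. Thus $\bar h$ is a zero of $\tilde F$, hence of $F$. Conversely, any zero of $F$ in $U_{\eta_0}$ is fixed by $\Phi_1$, so it equals $\bar h$.

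Take $r=\eta_0/L$. In the variable $h$ we have $U_{2A\varepsilon}\subset\mathcal N_\varepsilon\subset U_{\eta_0}$ for small $\varepsilon$. This proves existence and uniqueness in Theorem A(a). For $s=1$, (13) is Theorem A(b), with $C=2L$.

If $m$ and $h(0)$ are even, the solution of (11) stays even by uniqueness, and so its limit $\bar h$ is even. Then $\langle F(h),x\rangle=0$, so $h$ also solves (4). For $w=h-\bar h$ we have $a=0$, so the second line of (10) applies at all times. It gives $\|w(t)\|\le e^{-\kappa t}\|w(0)\|$, which is Theorem A(c).

## 4. Shape and positivity of the steady state

**Shape.** Write $\bar h=1+ax+v$. Since $\bar h\in U_{2A\varepsilon}$, we have $|a|\le2A\varepsilon$ and $\|\bar h-1\|\le4A\varepsilon$. Apply (9) to $\bar h$ and $1$, with $\rho=4A\varepsilon$. Here $\langle\Delta,v\rangle=\langle V,v\rangle$, so

$$\tfrac\mu3\|v\|\le A\varepsilon^2+7A(4A\varepsilon)^2 .$$

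Since $z=\varepsilon a$, this proves (2). Next,

$$\varepsilon^{-j}\int(x-z)^j\bar q=\langle(x-a)^j,\,1+ax+v\rangle=\sigma_j+a(\sigma_{j+1}-j\sigma_{j-1})+O_j(\varepsilon^2).$$

Since $\sigma_{j+1}=j\sigma_{j-1}$, this proves (3).

**Positivity.** Let $h_\pm$ be the positive and negative parts of $\bar h$, and let $S=\{\bar h<0\}$. Put $\lambda=\langle V,\bar h\rangle=O(\varepsilon^2)$, so that $D-\lambda\ge\mu/2$. The steady equation gives

$$(D-\lambda)\bar h=B(\bar h,\bar h)\ge-2B(h_+,h_-).$$

Multiply by $-h_-$ and integrate. Write $h_+=1+(h_+-1)$, and use (5), (7) and $|h_+-1|\le|\bar h-1|$:

$$\tfrac\mu4\|h_-\|^2\le\langle B(h_+,h_-),h_-\rangle\le\Big(\Big(\iint_{S\times S}k^2\,d\gamma\, d\gamma\Big)^{1/2}+\|\bar h-1\|\Big)\|h_-\|^2 .$$

We have $\gamma(S)\le\|\bar h-1\|^2=O(\varepsilon^2)$, and $k^2$ is integrable. So the factor on the right tends to $0$ with $\varepsilon$, which forces $h_-=0$.

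Thus $\bar hG$ is a probability density, and $(D-\lambda)\bar hG=T(\bar hG)>0$. Theorem A is proved. ∎

## 5. Proof of Theorem B

Here $s=1$ and $m''(0)=1$. Put $\lambda=\int mq\in(0,\ell]$. Since $m\ge cx^2$, the density $q$ has finite variance and $z^2\le\ell/c$. The centred density $\nu(y)=\varepsilon q(z+\varepsilon y)$ satisfies

$$T\nu-\nu=W\nu,\qquad W(y)=m(z+\varepsilon y)-\lambda .\tag{14}$$

We view $T$ as a map on probability laws: it averages two independent samples and adds an independent $Z/\sqrt2$. It preserves the mean and is weakly continuous.

By induction, $T^j\pi$ is the law of $\bar Y_j+\sqrt{1-2^{-j}}\,Z$, where $\bar Y_j$ is the average of $2^j$ independent samples of $\pi$. If $\pi$ is centred with finite variance, then $\mathbb E|\bar Y_j|\to0$. Hence

$$\int\varphi\,d(T^j\pi)\longrightarrow\int\varphi\, G\qquad\text{for every Lipschitz }\varphi .\tag{15}$$

**Step 1: convex order.** By Rolle's theorem, each component of the nonempty bounded open set $\{m<\lambda\}$ contains a critical point. That point must be $0$. So $\{W<0\}$ is a single bounded interval $(\alpha,\beta)$.

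Let $\varphi$ be convex and Lipschitz, and let $\psi$ be the affine function equal to $\varphi$ at $\alpha$ and $\beta$. Then $(\varphi-\psi)W\ge0$ everywhere. Since $T\nu$ and $\nu$ have the same mass and mean,

$$\int\varphi\,(T\nu-\nu)=\int(\varphi-\psi)\,W\nu\ge0 .$$

Write $\nu\preceq T\nu$ for this family of inequalities.

The map $T$ preserves $\preceq$. Indeed, $\varphi((y_1+y_2)/2+Z/\sqrt2)$ is convex and Lipschitz in each $y_i$, so the two parents can be replaced one at a time. Therefore $\nu\preceq T\nu\preceq T^2\nu\preceq\cdots$, and (15) gives $\nu\preceq G$.

Every convex function on $\mathbb R$ is an increasing limit of convex Lipschitz functions, so (a) follows. In particular,

$$\int e^{y^2/4}\,\nu\le\sqrt2 .\tag{16}$$

For (b), take any sequence of such steady states with $\varepsilon\to0$; we omit the index. By the uniqueness in Theorem A(a), it suffices to show that $\|q-G_\varepsilon\|_\varepsilon\to0$. No rate is needed, because $r$ does not depend on $\varepsilon$.

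**Step 2: weak convergence.** By (16), each moment of $\nu$ is bounded along the sequence. Taylor's formula gives

$$\lambda=m(z)+O(\varepsilon^2),\qquad W(y)=\varepsilon m'(z)y+O\big(\varepsilon^2(1+y^2)\big).\tag{17}$$

Since $z$ is bounded, (14) gives $\|T\nu-\nu\|_{L^1}\to0$. So every weak limit point of $\nu$ is a centred fixed point of $T$ with finite variance, and it equals $G$ by (15). By (16), $\nu\to G$ weakly and all moments converge.

As $T$ preserves the mean,

$$0=\int yW\nu=\varepsilon m'(z)\int y^2\nu+O(\varepsilon^2).$$

Thus $m'(z)=O(\varepsilon)$, and every limit point of $z$ is a critical point in $\{m\le\ell\}$. So $z\to0$ and $\lambda\to0$. Since $m''(0)=1$, the ratio $b=z/\varepsilon$ is bounded.

Our hypotheses give $|m(x)-x^2/2|\le C|x|^3$ on all of $\mathbb R$. The same identity therefore yields

$$0=\varepsilon^{-2}\int y\,m\big(\varepsilon(b+y)\big)\,\nu=b\int y^2\nu+\frac12\int y^3\nu+O(\varepsilon).$$

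Hence $b\to0$. The density $N(x)=\varepsilon q(\varepsilon x)=\nu(x-b)$ therefore converges weakly to $G$.

**Step 3: convergence in norm.** The kernel of $T$ is bounded and continuous, so $TN\to TG=G$ pointwise. The steady equation $N=TN/(D-\lambda)$ then gives $N\to G$ almost everywhere. It also gives $N\le2TN$ once $\lambda\le1/2$.

Put $u=(y_1+y_2)/2$. From $y^2\le3(y-u)^2+\frac32u^2$ and $u^2\le\frac12(y_1^2+y_2^2)$ we get

$$(y-u)^2\ge\frac{y^2}3-\frac{y_1^2+y_2^2}4 .$$

With (16), this gives $T\nu(y)\le2e^{-y^2/3}$. So eventually

$$N(x)\le 2\,T\nu(x-b)\le4e^{-x^2/3+|x|}.$$

Thus $(N-G)^2/G$ is dominated by a constant multiple of $e^{-x^2/6+2|x|}$. By dominated convergence,

$$\|q-G_\varepsilon\|_\varepsilon^2=\int\frac{(N-G)^2}G\longrightarrow0 .$$

Theorem B is proved. ∎

**Remark (regularity in Theorem 1.1 of [1]).** Suppose only (H3–H4). If a steady state satisfies (2), then $\|h-1\|=O(\varepsilon)$, and $\langle F(h),x\rangle=0$ forces $\langle V,x\rangle=O(\varepsilon^3)$. This fails if $m(x)=x^2/2+\max(x,0)^{5/2}$ near $0$. So (2) does require an assumption such as the cubic remainder in (M).

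The moment estimates (3) do not require it. The argument above reaches $z=O(\varepsilon)$ without the cubic remainder, and then $W=O(\varepsilon^2(1+y^2))$ by (17). The $j$-th moment of $T\nu$ is $2^{1-j}$ times that of $\nu$, plus a polynomial in lower moments. Comparing (14) with $TG=G$ gives (3) for $j=2,3,\dots$ in turn.
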